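\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\p}{\partial}
\newcommand{\D}{\bar{D}^{n+1}}

\begin{document}

\title[Lipschitz non-extension by a covering argument]{Lipschitz non-extension into jet space Carnot groups by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the two theorems of Rigot and Wenger on non-extendable Lipschitz maps into the jet spaces $J^k(\R^n)$, one for the Riemannian and one for the Carnot-Carath\'eodory distance. The proof combines Brouwer's no-retraction theorem with a count of cubes and never differentiates the extension.
\end{abstract}

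\maketitle

\section{Introduction}

Whether a Lipschitz map defined on part of a Euclidean space extends to the whole space depends on the geometry of the target. For Carnot groups, the basic test cases are the jet spaces $J^k(\R^n)$, among which are the Heisenberg groups $J^1(\R^n)$. They carry a left-invariant Riemannian distance $d_0$ and a Carnot-Carath\'eodory distance $d_c\geq d_0$, both recalled in Section~\ref{section:prelims}. Lipschitz maps from subsets of $\R^n$ to $(J^k(\R^n),d_c)$ always extend, by a theorem of Wenger and Young \cite{WY-ext}.

The purpose of this note is to simplify the proof of the following two theorems of Rigot and Wenger \cite{RW}, which show that extension fails one dimension higher. We write $\D$ for the closed unit ball of $\R^{n+1}$ and $S^n$ for its boundary.

\begin{thm}\label{thm:d0}
Let $n,k\geq 1$. Some Lipschitz map from an unbounded set $A\subset\R^{n+1}$ to $(J^k(\R^n),d_0)$ has no Lipschitz extension to $\R^{n+1}$.
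\end{thm}

\begin{thm}\label{thm:dc}
Let $n,k\geq 1$. Some Lipschitz map from $S^n$ to $(J^k(\R^n),d_c)$ has no Lipschitz extension to $\D$.
\end{thm}

The idea is to forget the derivatives in a jet and keep only its base point and its value. This projects $J^k(\R^n)$ to $\R^{n+1}$. We write down a horizontal sphere whose dilate by $L$ projects to the boundary of a region of volume of order $L^{n+k+1}$. By the no-retraction theorem, the projection of any continuous filling covers this region. On the other hand, every $d_0$-ball of a fixed small radius projects to a set of volume at most $1$. A filling with Lipschitz constant of order $L$ lies in $O(L^{n+1})$ such balls, which is too few.

The proof in \cite{RW} integrates the pull-back of an $(n+1)$-form over the filling. It needs almost everywhere differentiability, a bound on the norm of the form, and a Stokes formula for Lipschitz maps, obtained from the weak$^*$ continuity of determinants. Jung \cite{Jung} adapted that argument to bi-Lipschitz spheres. The case $k=1$ of Theorem~\ref{thm:dc} was first proved by Balogh and F\"assler \cite{BF} using pure unrectifiability. A shorter proof of this case, due to Haj\l asz, Schikorra and Tyson \cite{HST}, is the closest to ours; see also \cite{DHLT}. It too plays the no-retraction theorem against a volume bound. That bound comes from differentiating the contact equation in the sense of distributions, deducing that the differential has rank at most $n$, and applying the area formula. The rank bound fails for $d_0$, and also for $d_c$ when $n,k\geq 2$. Our volume bound uses only that shears of $\R^{n+1}$ preserve Lebesgue measure, and it serves for both distances and all $n,k$.

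Several ideas are borrowed. Gluing two jet graphs into a sphere, dilating it, and placing the dilates at dyadic scales all come from \cite{RW}. The use of opposite functions on the two hemispheres comes from \cite{Jung}. Counting balls through the measure of their projections is modelled on the Gromov--Pansu lower bound for the Hausdorff dimension of hypersurfaces \cite[2.1]{Gromov}. That this measure does not depend on the centre of the ball is a known feature of projections onto complementary subgroups \cite{FS}. None of these results is used in the proofs.

As in \cite{RW}, one deduces a statement about maps between jet spaces. Call a map $(d,d')$-Lipschitz if it is Lipschitz for the distance $d$ on the source and $d'$ on the target.

\begin{cor}\label{cor:jet}
Let $k,l,m,n\geq 1$ with $\binom{m+l-1}{l}\geq n+1$. Some $(d_0,d_c)$-Lipschitz map from a subset of $J^l(\R^m)$ to $J^k(\R^n)$ has no $(d_c,d_0)$-Lipschitz extension to $J^l(\R^m)$.
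\end{cor}

Section~\ref{section:prelims} fixes notation, and Section~\ref{section:proof} proves the three results above. Section~\ref{section:further}, which is not needed for them, shows that our sphere is a smooth bi-Lipschitz embedding, rules out H\"older extensions of exponent greater than $\frac{n+1}{n+k+1}$, and recovers the explicit constant of \cite{RW}. The application to filling volumes in \cite{RW} is not treated here.

\section{Preliminaries}\label{section:prelims}

\subsection*{Jet spaces and their distances}
Fix $n,k\geq 1$. The space $J^k(\R^n)$ is the Euclidean space with coordinates $(x,u)$, where $x\in\R^n$ and $u=(u_I)$ is indexed by the multi-indices $I=(i_1,\dots,i_n)$ of order $|I|\leq k$. We write $u_0$ for the coordinate with $I=0$, and $e_i$ for the $i$-th unit multi-index. The vector fields
\begin{equation*}
 \p_{x_i}+\sum_{|I|<k}u_{I+e_i}\p_{u_I}\quad(1\leq i\leq n),\qquad \p_{u_I}\quad(|I|\leq k)
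\end{equation*}
are left-invariant for a Carnot group structure \cite{Warhurst}, and $g_0$ is the Riemannian metric for which they are orthonormal. Thus the speed of a $C^1$ curve $\gamma=(x,u)$ is given by
\begin{equation}\label{eqn:speed}
 \|\dot\gamma\|_{g_0}^2=|\dot x|^2+\sum_{|I|=k}\dot u_I^2+\sum_{|I|<k}\Big(\dot u_I-\sum_{i=1}^n u_{I+e_i}\dot x_i\Big)^2 .
\end{equation}
The curve is horizontal if the last sum vanishes. The distance $d_0$ is the infimum of the lengths of the curves joining two points, and $d_c$ is the infimum over horizontal curves only. Hence $d_0\leq d_c$. Like any Riemannian distance, $d_0$ induces the manifold topology. We denote closed $d_0$-balls by $B(p,r)$.

For $L>0$, the dilation $\delta_L(x,u):=\big(Lx,(L^{k+1-|I|}u_I)_I\big)$ preserves horizontal curves and multiplies their lengths by $L$. It therefore multiplies $d_c$ by $L$.

\subsection*{Jet maps and translations}
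The jet map of a smooth function $\varphi$ on an open subset of $\R^n$ is $j^k(\varphi)(x):=\big(x,(\p_I\varphi(x))_I\big)$. By the chain rule it is horizontal, that is, it sends $C^1$ curves to horizontal curves.

Every point of $J^k(\R^n)$ has the form $p=j^k(P)(a)$ with $a\in\R^n$ and $P$ a polynomial of degree at most $k$. The left translation by $p$ is the diffeomorphism
\begin{equation}\label{eqn:translation}
 \tau_p(x,u):=\big(x+a,\,(u_I+\p_IP(x+a))_I\big).
\end{equation}
All we need is that $\tau_p(0)=p$ and that $\tau_p$ is a $d_0$-isometry. The latter can be read off from \eqref{eqn:speed}. Along a curve, the derivative of $\p_IP(x+a)$ is $\sum_i\p_{I+e_i}P(x+a)\,\dot x_i$, which is zero when $|I|=k$, so $\tau_p$ leaves each term of \eqref{eqn:speed} unchanged.

\section{Proof of the main results}\label{section:proof}

\subsection*{The main construction}
Let $\varphi(x):=(1-|x|^2)^{k+1/2}$ on the open unit ball of $\R^n$. By induction on $|I|$,
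\begin{equation*}
 \p_I\varphi(x)=(1-|x|^2)^{k-|I|+1/2}P_I(x)
\end{equation*}
for polynomials $P_I$ with $P_0=1$. Writing the points of $S^n$ as $(x,t)\in\R^n\times\R$, define
\begin{equation*}
 F:S^n\to J^k(\R^n),\qquad F(x,t):=\Big(x,\big(t^{2(k-|I|)+1}P_I(x)\big)_{|I|\leq k}\Big).
\end{equation*}
For $k=1$ this is $(x,-3tx,t^3)$, the classical Legendrian lift of the Whitney sphere.

The map $F$ is polynomial, hence smooth. Since $t^2=1-|x|^2$ and the powers of $t$ are odd, $F(x,t)=j^k(\pm\varphi)(x)$ where $\pm t>0$. So $F$ is horizontal off the equator, and by continuity everywhere. By compactness, it sends great circle arcs to horizontal curves that are longer by at most a fixed factor. Thus $F$ is Lipschitz for $d_c$.

\begin{prop}\label{prop:main}
There is $c=c(n,k)>0$ such that, for all $L>0$, if $\delta_L\circ F$ has a $\lambda$-Lipschitz extension $\bar F:\D\to(J^k(\R^n),d_0)$, then
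\begin{equation*}
 1+\lambda\geq c\,L^{1+\frac{k}{n+1}}.
\end{equation*}
\end{prop}

Let $\vol$ denote Lebesgue outer measure on $\R^{n+1}$, and let
\begin{equation*}
 \pi:J^k(\R^n)\to\R^{n+1},\qquad \pi(x,u):=(x,u_0).
\end{equation*}
The next two lemmas bound the volume of a projection from below and from above. The first uses Brouwer's theorem that there is no continuous retraction of $\D$ onto $S^n$ \cite[Corollary 2.15]{Hatcher}. It implies that a continuous map $\D\to\R^{n+1}$ which is the identity on $S^n$ takes every value in $\D$, since otherwise radial projection from an omitted point would produce a retraction.

\begin{lem}\label{lem:lower}
There is $v>0$ such that, for all $L>0$, every continuous extension $\bar F:\D\to J^k(\R^n)$ of $\delta_L\circ F$ satisfies
$\vol\big(\pi(\bar F(\D))\big)\geq vL^{n+k+1}$.
\end{lem}

\begin{proof}
On $S^n$, the map $\pi\circ\bar F$ agrees with the homeomorphism
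\begin{equation*}
 h_L(x,t):=(Lx,L^{k+1}t^{2k+1})
\end{equation*}
of $\R^{n+1}$. So $h_L^{-1}\circ\pi\circ\bar F$ is the identity on $S^n$, and its image contains $\D$. Hence $\pi(\bar F(\D))$ contains $h_L(\D)$. This set has volume $vL^{n+k+1}$, where $v:=\vol(h_1(\D))>0$.
\end{proof}

\begin{lem}\label{lem:upper}
There is $\rho>0$ such that $\vol\big(\pi(B(p,\rho))\big)\leq 1$ for all $p\in J^k(\R^n)$.
\end{lem}

\begin{proof}
By \eqref{eqn:translation}, $\pi\circ\tau_p=\sigma\circ\pi$, where $\sigma(x,s):=(x+a,\,s+P(x+a))$. The shear $\sigma$ preserves volume, and $B(p,r)=\tau_p(B(0,r))$. Therefore
\begin{equation}\label{eqn:invariance}
 \vol\big(\pi(B(p,r))\big)=\vol\big(\pi(B(0,r))\big)\quad\text{for all $p$ and $r$.}
\end{equation}
Since $\pi$ is continuous, $\pi(B(0,\rho))\subset[-\frac12,\frac12]^{n+1}$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
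Let $N$ be the least integer greater than $2\sqrt{n+1}\,\lambda/\rho$. Cutting $[-1,1]^{n+1}$ into $N^{n+1}$ equal cubes divides $\D$ into at most $N^{n+1}$ pieces of diameter at most $2\sqrt{n+1}/N$. The map $\bar F$ sends each piece into a ball $B(p,\rho)$. The two lemmas give
\begin{equation*}
 vL^{n+k+1}\leq\vol\big(\pi(\bar F(\D))\big)\leq N^{n+1}\leq\big(1+2\sqrt{n+1}\,\lambda/\rho\big)^{n+1}.
\end{equation*}
It remains to take $(n+1)$-st roots.
\end{proof}

\subsection*{Maps without Lipschitz extension}
By Proposition~\ref{prop:main}, for fixed $\lambda$ and large $L$, the map $\delta_L\circ F$ has no extension to $\D$ that is $L\lambda$-Lipschitz for $d_0$. The three results follow from this by the scaling arguments of \cite{RW}.

\begin{proof}[Proof of Theorem~\ref{thm:d0}]
Let $A$ be the union of the spheres $LS^n$ for $L=1,2,4,\dots$, and set $f(Lz):=\delta_L(F(z))$ for $z\in S^n$. On each sphere, $f$ has the same Lipschitz constant for $d_c$ as $F$. If $L>L'$, then $|Lz-L'z'|\geq L/2$. With $M:=\max_z d_c(0,F(z))$ we get
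\begin{equation*}
 d_c\big(f(Lz),f(L'z')\big)\leq(L+L')M\leq 4M\,|Lz-L'z'|.
\end{equation*}
So $f$ is Lipschitz for $d_c$, and hence for $d_0$. If $\bar f:\R^{n+1}\to(J^k(\R^n),d_0)$ were a $\lambda$-Lipschitz extension, then $z\mapsto\bar f(Lz)$ would be an $L\lambda$-Lipschitz extension of $\delta_L\circ F$ for $L=1,2,4,\dots$. This is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
If $F':\D\to(J^k(\R^n),d_c)$ were a $\lambda$-Lipschitz extension of $F$, then $\delta_L\circ F'$ would be an extension of $\delta_L\circ F$ that is $L\lambda$-Lipschitz for $d_c$, hence for $d_0$. This is impossible for large $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jet}]
Select $n+1$ of the $\binom{m+l-1}{l}$ coordinates $u_I$ with $|I|=l$ on $J^l(\R^m)$. Let $q:J^l(\R^m)\to\R^{n+1}$ be the projection onto them, and let $s$ be the right inverse of $q$ that sets all other coordinates to zero. By \eqref{eqn:speed}, $q$ is $1$-Lipschitz for $d_0$. Also $s$ sends segments to horizontal curves of the same length, so $s$ is $1$-Lipschitz for $d_c$. With $f$ and $A$ as in the proof of Theorem~\ref{thm:d0}, the map $f\circ q$ on $s(A)$ is therefore $(d_0,d_c)$-Lipschitz. A $(d_c,d_0)$-Lipschitz extension of it, composed with $s$, would be a Lipschitz extension $\R^{n+1}\to(J^k(\R^n),d_0)$ of $f$, and there is none.
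\end{proof}

\section{Further consequences}\label{section:further}

The main theorem of \cite{Jung} says that the map in Theorem~\ref{thm:dc} can be chosen bi-Lipschitz. Jung asks in the introduction of that paper whether it can be chosen to be a smooth horizontal embedding. Our map $F$ has both properties.

\begin{prop}
The map $F$ is a smooth horizontal embedding, and it is bi-Lipschitz for $d_c$.
\end{prop}

\begin{proof}
It is injective because $\pi\circ F=h_1$. Off the equator it is an immersion because $x$ is a local coordinate there. At a point $(x,0)\in S^n$, the kernel of $dx$ is spanned by $\p_t$, and the derivative of $u_I\circ F$ along $\p_t$ is $P_I(x)$ when $|I|=k$. The recursion
\begin{equation*}
 P_{I+e_i}=(1-|x|^2)\,\p_{x_i}P_I-(2k-2|I|+1)\,x_iP_I
\end{equation*}
gives $P_{ke_i}(x)=3\cdot5\cdots(2k+1)\,(-x_i)^k$ for $|x|=1$, which is nonzero for some $i$. So $F$ is a smooth embedding of a compact manifold, and is thus bi-Lipschitz for $d_0$. Since $d_0\leq d_c$ and $F$ is Lipschitz for $d_c$, it is bi-Lipschitz for $d_c$ as well.
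\end{proof}

Because the extension is never differentiated, the proof also applies to H\"older maps. For $k=1$ the next statement goes back to Gromov \cite{Gromov}; see also \cite{HMS}.

\begin{prop}
If $F$ has an $\alpha$-H\"older extension $F':\D\to(J^k(\R^n),d_c)$, then $\alpha\leq\frac{n+1}{n+k+1}$.
\end{prop}

\begin{proof}
Suppose that $d_c(F'(z),F'(z'))\leq\lambda|z-z'|^\alpha$. Then $\delta_L\circ F'$ sends each set of diameter at most $(\rho/(L\lambda))^{1/\alpha}$ into a ball $B(p,\rho)$. As $L\to\infty$, the ball $\D$ is a union of $O(L^{(n+1)/\alpha})$ such sets. Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $n+k+1\leq(n+1)/\alpha$.
\end{proof}

For $n=1$ this threshold is optimal. Indeed, $J^k(\R)$ has step $k+1$, so by \cite[Theorem 1.1]{WY-Holder} its Lipschitz loops bound $\alpha$-H\"older discs for every $\alpha<\frac{2}{k+2}$.

Finally, covering by small balls instead of cubes yields the explicit estimate of \cite[Proposition 3.1]{RW}, with the absolute value moved inside the integral. Let $Q^n:=[0,1]^n$, and let $f_0,f_1\in C^{k+1}(\R^n)$ have the same $k$-jets along $\p Q^n$. Put $f_t:=(1-t)f_0+tf_1$. The map considered in \cite{RW} is $G(x,t):=j^k(f_t)(x)$ for $(x,t)\in\p Q^{n+1}$.

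\begin{prop}
If $L>0$ and $\bar G:Q^{n+1}\to(J^k(\R^n),d_0)$ is a $\lambda$-Lipschitz extension of $\delta_L\circ G$, then
\begin{equation*}
 \lambda^{n+1}\geq L^{n+k+1}\int_{Q^n}|f_0-f_1|\,dx.
\end{equation*}
\end{prop}

\begin{proof}
On $\p Q^{n+1}$, the map $\pi\circ\bar G$ agrees with $H(x,t):=(Lx,L^{k+1}f_t(x))$. Let $\Omega$ be the set of points $H(x,t)$ with $x\in Q^n$, $f_0(x)\neq f_1(x)$ and $0<t<1$. Its volume is the right-hand side above. Each point of $\Omega$ has exactly one $H$-preimage in $Q^{n+1}$. This preimage is an interior point at which the Jacobian is nonzero, so the Brouwer degree of $H$ over the point is $\pm1$. The degree depends only on boundary values, and hence $\Omega\subset\pi(\bar G(Q^{n+1}))$.

Let $\varepsilon>0$. Since $g_0$ is Euclidean at the origin, $\pi(B(0,r))$ lies in the Euclidean ball of radius $(1+\varepsilon)r$ for all small $r$. By Vitali's covering theorem, $Q^{n+1}$ is covered by countably many Euclidean balls with centres $z_i\in Q^{n+1}$, radii $r_i$ as small as we wish, and total volume at most $1+\varepsilon$. The balls $B(\bar G(z_i),\lambda r_i)$ cover $\bar G(Q^{n+1})$, so \eqref{eqn:invariance} gives
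\begin{equation*}
 \vol(\Omega)\leq\sum_i\vol\big(\pi(B(0,\lambda r_i))\big)\leq(1+\varepsilon)^{n+2}\lambda^{n+1}.
\end{equation*}
Now let $\varepsilon\to0$.
\end{proof}

\end{document}
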